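# Universality of the merge decoder by one union bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elkayam and Feder showed that subexponentially many decoding metrics can be merged into one metric whose random-coding exponent is at least that of each, for every input distribution and every channel. Existing proofs first bound the pairwise error probability of the merge and then convert that bound into a block error probability. We avoid both stages. We cover the error event of the merge by subexponentially many events, each no more likely than the error event of the metric it competes with. One union bound then proves the theorem, including its separable and approximately separable forms, and averaging gives the deterministic form. No outside result is used.

## 1. The theorem

Fix a blocklength $n$, which we usually omit from the notation. Input and output words lie in arbitrary measurable spaces $\mathsf X$ and $\mathsf Y$. A *metric* is a measurable function $m:\mathsf X\times\mathsf Y\to[-\infty,\infty]$. Its decoder selects the codeword with the highest score, and ties count as errors.

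Write $P(C,W,m)$ for the average error probability of a codebook $C$ on a channel $W$. Write $\bar P_W(m)$ for its mean when the $M$ codewords are drawn independently from a prior $Q$. By symmetry among the messages,
$$
\bar P_W(m)=\mathbb P\{m(X_i,Y)\ge m(X_1,Y)\text{ for some }2\le i\le M\}.
$$
Here $X_1\sim Q$ and $Y\sim W(\cdot\mid X_1)$. The *rivals* $X_2,\dots,X_M$ are i.i.d. with law $Q$ and independent of $(X_1,Y)$.

The *pairwise error probability* (PEP) of $m$ is
$$
p_m(x,y)=Q\{x':m(x',y)\ge m(x,y)\}.
$$
It is measurable by Tonelli's theorem. Given metrics $m_1,\dots,m_K$, put $p_k=p_{m_k}$ and $p_*=\min_k p_k$. Their *merge* is the metric
$$
U=\min\{-\log p_*,\,n^2\}=-\log\max\{p_*,\varepsilon\},\qquad \varepsilon=e^{-n^2}.
$$

Now let all these objects depend on $n$, with $M=e^{nR+o(n)}$ for a fixed rate $R>0$. The *exponent* of a sequence $a_n\ge0$ is $\liminf_n(-\frac1n\log a_n)$, which may be infinite. Let $E(W,m)$ be the exponent of $\bar P_W(m)$.

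**Theorem 1** (Elkayam and Feder [1, Theorem 21]). *Suppose $K=e^{o(n)}$.*

**(a)** *For every channel sequence $W$, and every metric sequence $m$ that belongs to $\{m_1,\dots,m_K\}$ at each blocklength, $E(W,U)\ge E(W,m)$.*

**(b)** *Let $\mathcal M$ and $\mathcal C$ be families of metric sequences and channel sequences. Suppose that, for some $s_n=e^{o(n)}$ and every $m\in\mathcal M$, the inequality*
$$
p_*(x,y)\le s_n\,p_m(x,y)
$$
*holds in one of the following senses:*

- *(H-sep) at every $(x,y)$;*
- *(H-asep) for each $W\in\mathcal C$, outside a set whose probability under the law of $(X_1,Y)$ is at most $e^{-n(E^\star+\delta)}$, where $\delta>0$ and $E^\star=\sup_{m'\in\mathcal M}E(W,m')$.*

*Then $E(W,U)\ge E(W,m)$ for all $W\in\mathcal C$ and $m\in\mathcal M$.*

**(c)** *Suppose in addition that $\mathcal C$ has only $e^{o(n)}$ distinct channels at blocklength $n$. Then there is one sequence of rate-$R$ codebooks $C$ such that $P(C,W,U)$ has exponent at least $E(W,m)$ for all $W\in\mathcal C$ and $m\in\mathcal M$.*

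## 2. Earlier proofs, and what is new

Feder and Lapidoth [2] introduced merging for a uniform prior on a finite set. They interleave $K$ rankings, so that each rank grows by a factor of at most $K$. An inequality for the function $1-(1-p)^{M-1}$ then carries the factor $K$ over to the block error probability.

Merhav [3] formulated universality relative to a class of metrics. Elkayam and Feder [4] introduced the score $-\log p_*$ and proved it universal for a class of priors they call normal. In [1] they added the clip at $n^2$ and removed the condition on the prior.

The paper [1] gives two proofs. The main one uses a clipped moment of $1/p_k$ and Markov's inequality. The second uses the union bound of [1, Remark 20] and is the simplest earlier proof I know. It has four steps.

1. Prove the tail bound $Q\{p_k\le t\}\le t$.
2. Bound the PEP of the merge: $p_U\le K\max\{p_*,\varepsilon\}$.
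3. Show that $\bar P_W(m)$ has the same exponent as the surrogate $\mathbb E\min\{1,e^{nR}p_m\}$ [1, Proposition 5]. This rests on the two-sided estimate
$$
\tfrac12\min\{1,Np\}\le 1-(1-p)^N\le\min\{1,Np\}.
$$
The upper half is needed for $U$ and the lower half for $m$.
4. Substitute step 2 into the surrogate and extract the loss factor and the clip. Then repeat this calculation for (H-sep) and (H-asep).

The conversion in steps 3 and 4 is also the route of [3], [4] and the later paper [5, Section III].

**The new proof** keeps step 1 and replaces steps 2–4 by a single union bound. It uses two ideas.

- *Take the union over the family last.* Earlier proofs unite the $K$ metrics for one rival and then pass to the whole codebook. They must therefore know how the block error changes when the PEP is multiplied by $K$. We pass to the whole codebook first, one metric at a time. We then need only that, in a fixed number of independent trials, lowering the success probability cannot raise the chance of a success.
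- *Absorb the slack by colouring.* Colouring the rivals at random with $s$ colours splits a test passed with probability at most $st$ into $s$ tests, each passed with probability at most $t$. So part (b) needs no separate calculation.

The proof never uses the PEP of $U$, a moment bound, the surrogate, or any estimate of $1-(1-p)^N$.

The other ingredients are not new. The tail bound is the classical validity of $p$-values [6, Section 3.3]. It is derived in [1] from a randomized probability integral transform, and it appears without randomization in [4, Appendix A]. The union bound over the family is Bonferroni's, and its use for merging is due to [2] and [1, Remark 20]. Part (c) is a standard averaging argument. The contribution is the proof rather than the constant in Proposition 3 below, which could also be obtained by combining [1, Remark 20] with the inequality in [2].

## 3. The proof

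When $y$ is fixed, we drop it from the notation.

**Lemma 2.** *For every metric $m$, every $y$ and every $t\ge0$, we have $Q\{x:p_m(x)\le t\}\le t$.*

*Proof.* Call the set $A$, and assume it is nonempty. If $m$ attains its minimum over $A$ at a point $a$, then $A\subseteq\{m\ge m(a)\}$, which has mass $p_m(a)\le t$. Otherwise choose $a_j\in A$ with $m(a_j)\downarrow\inf_A m$. The sets $\{m\ge m(a_j)\}$ increase, cover $A$, and each has mass at most $t$. ∎

**Proposition 3.** *For every channel $W$, every metric $m$ and every integer $s\ge1$,*
$$
\bar P_W(U)\;\le\; sK\,\bar P_W(m)\;+\;KM\varepsilon\;+\;\mathbb P\{p_*(X_1,Y)>s\,p_m(X_1,Y)\}.\tag{1}
$$

*Proof.* Condition on $(X_1,Y)=(x,y)$ and put $t=p_m(x)$. The last term of (1) pays for the pairs with $p_*(x)>st$, so assume $p_*(x)\le st$.

The decoder $m$ errs exactly when some rival passes the test "$m(X_i)\ge m(x)$". The rivals pass it independently, each with probability $t$. Let $q$ be the probability that some rival does.

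Give each rival an independent uniform colour in $\{1,\dots,s\}$. For $k\le K$ and $c\le s$, let $B_{k,c}$ be the event that some rival passes the test
$$
\text{“}\,p_k(X_i)\le st\ \text{ and rival $i$ has colour }c\,\text{”}.
$$
The rivals pass this test independently, each with probability at most $st/s=t$ by Lemma 2. Hence $\mathbb P(B_{k,c})\le q$.

If $U$ errs, then some rival has $p_*(X_i)\le\max\{p_*(x),\varepsilon\}\le\max\{st,\varepsilon\}$. Thus
$$
\{U\text{ errs}\}\;\subseteq\;\bigcup_{k,c}B_{k,c}\;\cup\;\bigcup_{k,\;i\ge2}\{p_k(X_i)\le\varepsilon\}.
$$
By the union bound and Lemma 2, this event has probability at most $sKq+KM\varepsilon$. Average over $(x,y)$, noting that the mean of $q$ is $\bar P_W(m)$. ∎

For part (a) we take $s=1$, and the colours play no role.

*Proof of Theorem 1.* **(a), (b).** Apply (1) with $s=1$ for (a) and $s=\lceil s_n\rceil$ for (b). The first term has exponent $E(W,m)$, since $sK=e^{o(n)}$. The second has infinite exponent. The third is zero in (a) and under (H-sep), and it has exponent at least $E^\star\ge E(W,m)$ under (H-asep). The exponent of a sum of three terms is the least of their exponents, so $E(W,U)\ge E(W,m)$.

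**(c).** Let $W_1,\dots,W_J$ be the channels at blocklength $n$. For a random codebook $C$, the sum
$$
\sum_{j=1}^J \frac{P(C,W_j,U)}{\bar P_{W_j}(U)}
$$
has mean at most $J$. (Read $0/0$ as $0$ and $a/0$ as $\infty$ for $a>0$. If a denominator vanishes, its numerator vanishes almost surely.) Choose $C$ for which the sum is at most $J$. Then $P(C,W_j,U)\le J\,\bar P_{W_j}(U)$ for every $j$. Since $J=e^{o(n)}$, the claim follows from (b). ∎

This completes the proof of the main theorem. Nothing below is needed for it.

## 4. By-products

### 4.1 No clip is needed

The proof of Proposition 3 works for every $\varepsilon\in[0,1]$. With $\varepsilon=0$ and $s=1$, it shows that the unclipped merge $U_0=-\log p_*$ of [4] satisfies
$$
\bar P_W(U_0)\le K\min_k\bar P_W(m_k)
$$
for every prior, channel and codebook size.

### 4.2 List decoding

Because the proof uses only monotonicity in the success probability, it extends to list decoding with no binomial estimates. Let $\bar P_W^{\,L}(m)$ be the probability that at least $L$ rivals score as high as the sent word. This is the error probability for lists of size $L$. With $L'=sK(L-1)+1$,
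$$
\bar P_W^{\,L'}(U)\le sK\,\bar P_W^{\,L}(m)+KM\varepsilon+\mathbb P\{p_*(X_1,Y)>s\,p_m(X_1,Y)\}.
$$

To prove this, replace "some rival" by "at least $L$ rivals" in the definitions of $q$ and $B_{k,c}$. Monotonicity still gives $\mathbb P(B_{k,c})\le q$. Suppose that $L'$ rivals score as high as $x$ under $U$, and that no rival has $p_*(X_i)\le\varepsilon$. Each of the $L'$ rivals then passes one of the $sK$ tests. By the pigeonhole principle, some test is passed by at least $L$ of them. The same union bound now applies.

### 4.3 The minimax theorem

Lemma 2 also gives a short proof of the companion result [1, Theorem 27]. Fix $y$ and put
$$
F=\{x:p_*(x)\ge\varepsilon\},\qquad
r(u,x)=\frac1n\log\frac{p_u(x)}{p_*(x)}\quad(x\in F),\qquad
\gamma(A)=\frac1n\log\int_A e^U\,dQ.
$$

**Theorem 4** (Elkayam and Feder). *Suppose $K=e^{o(n)}$. Then:*

1. *$\gamma(F)\le\gamma(\mathsf X)$ and $0\le\gamma(\mathsf X)\le\frac1n\log\bigl(K(1+n^2)\bigr)$.*
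2. *$r(U,x)\le\gamma(\mathsf X)$ for all $x\in F$.*
3. *For each $\eta>0$ and all large $n$, no metric $u$ has $r(u,x)\le\gamma(F)-\eta$ for all $x\in F$.*

*Proof.* Suppose a measurable set $A$ satisfies $Q(A\cap\{p_*\le t\})\le ct$ for all $t>0$. Taking $t=1$ gives $Q(A)\le c$. Integrating the tail, as in [4, Appendix A], gives
$$
\int_Ae^U\,dQ=Q(A)+\int_1^{e^{n^2}}Q\bigl(A\cap\{p_*\le1/z\}\bigr)\,dz\le c\,(1+n^2).\tag{2}
$$

For part 1, note that $e^U\ge1$. Lemma 2 and a union bound allow $A=\mathsf X$ and $c=K$ in (2).

Part 2 is Markov's inequality, as in [1]. For $x\in F$ we have $p_U(x)\le e^{n\gamma(\mathsf X)}e^{-U(x)}=e^{n\gamma(\mathsf X)}p_*(x)$.

For part 3, suppose $r(u,\cdot)\le\rho$ on $F$, where $\rho$ is any real number. Then
$$
F\cap\{p_*\le t\}\subseteq\{p_u\le e^{n\rho}t\}.
$$
Lemma 2, applied to $u$, allows $A=F$ and $c=e^{n\rho}$ in (2). Hence
$$
\rho\ge\gamma(F)-\tfrac1n\log(1+n^2).\tag{3}
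$$
For large $n$ we have $Q(F)\ge1-K\varepsilon>0$, so $\gamma(F)$ is finite. Then (3) rules out $\rho=\gamma(F)-\eta$ once $\frac1n\log(1+n^2)<\eta$. ∎

This proof needs neither the averaged-regret lemma [1, Lemma 26] nor the two-case analysis of [1]. Inequality (3) also gives the fine-scale converse of [1, Remark 29], which has a separate proof there.

## References

[1] N. Elkayam and M. Feder, "Universal decoding via the pairwise error probability," arXiv:2609.27887, 2026.

[2] M. Feder and A. Lapidoth, "Universal decoding for channels with memory," *IEEE Transactions on Information Theory* 44(5), 1726–1745, 1998.

[3] N. Merhav, "Universal decoding for arbitrary channels relative to a given class of decoding metrics," *IEEE Transactions on Information Theory* 59(9), 2013; arXiv:1210.6764.

[4] N. Elkayam and M. Feder, "A universal decoder relative to a given family of metrics," arXiv:1401.6432, 2014.

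[5] N. Elkayam and M. Feder, "Universal decoding for Gaussian MIMO–ISI: spherical ensembles and symmetric neighborhoods," arXiv:2611.09383, 2026.

[6] E. L. Lehmann and J. P. Romano, *Testing Statistical Hypotheses*, 3rd edition, Springer, 2005.
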